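\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{oproblem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ring}{{\mathcal R}}
\newcommand{\SOL}{\mathbf{SOL}}
\newcommand{\VALORD}{\mathrm{VALORD}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bG}{\bar{G}}
\newcommand{\bH}{\bar{H}}
\newcommand{\angl}[1]{\langle#1\rangle}

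\begin{document}
\title[Non-linear Recursions and Subset Expansions]{Graph Polynomials:\\
From Non-linear Recursions\\ To Subset Expansions, and Back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godlin, Katz and Makowsky proved that a graph polynomial given by a linear
recurrence relation in Second Order Logic ($\SOL$) has a subset expansion
formula in $\SOL$. They asked about non-linear recurrences and about the
converse. We show that the solution of an arbitrary $\SOL$ recurrence over
$\N[\bar X]$ has such a formula if and only if its degree and the lengths of its
coefficients are polynomially bounded and its non-vanishing is $\SOL$-definable.
Their theorem follows, over every commutative semiring. We also show that the
converse of their theorem holds if and only if $\PP\subseteq\PH$, so it fails
unless the polynomial hierarchy collapses. Up to padding with isolated vertices,
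the converse holds unconditionally.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A graph polynomial attaches to each finite graph a polynomial which depends only
on its isomorphism type. The familiar ones can be described in two ways. The
independence polynomial, for instance, has the subset expansion formula
\[
I(G,X)=\sum_{U\subseteq V:\ U\text{ independent}}X^{|U|}.
\]
It is also determined by $I(\emptyset)=1$ and the recurrence
$I(G)=I(G_{-v})+X\cdot I(G_{\dagger v})$, where $G_{\dagger v}$ results from
deleting $v$ together with its neighbours.

Godlin, Katz and Makowsky \cite{GKM} showed that a description of the second kind
always yields one of the first kind. They consider linear recurrences
\begin{equation}\label{eq:linear}
P(G)=\sum_{i:\,G\models\varphi_i}\sigma_i(G)\cdot P(T_i[G])
\end{equation}
with finitely many guards $\varphi_i$, coefficients $\sigma_i$ and size-reducing
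operations $T_i$, all definable in Second Order Logic $\SOL$. Their main theorem
\cite[Theorem~5.1]{GKM} says that $P$ is then a \emph{$\SOL$-polynomial}, that is,
it has a subset expansion formula definable in $\SOL$.

Some natural recurrences are not linear. The $f$-polynomial of the graph
associahedron of $G$ satisfies $f(\emptyset)=1$ and, for non-empty $G$,
\begin{equation}\label{eq:postnikov}
f(G)=\begin{cases}
\sum_{U\subsetneq V}X^{|V|-|U|-1}f(G[U])&\text{if $G$ is connected,}\\
\prod_{C\text{ a component of }G}f(C)&\text{otherwise,}
\end{cases}
\end{equation}
cf.\ \cite[Section~7]{Postnikov}. Problem~3 of \cite{GKM} asks for an analogue of
the main theorem for non-linear recurrences. Problem~1 asks for a
$\SOL$-polynomial with no definition of the form (\ref{eq:linear}). To our
knowledge both have remained open. The survey \cite{Makowsky} reports the linear
theorem, Farr and Morgan \cite[Section~5]{FM} recall the question of the converse,
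and Farr \cite{Farr} asks for a converse over wider classes of objects. The
non-existence results we know concern either a prescribed list of operations, as
for the domination polynomial \cite{KPSTT}, or a polynomial which is not a
$\SOL$-polynomial \cite[Section~7]{GKM}.

Our main result, Theorem~\ref{th:main}, answers Problem~3 by an exact criterion.
The right hand side of the recurrence may be any nesting of sums and products,
over tuples or over relations, with values of $P$ at smaller graphs occurring
anywhere. If the constants lie in $\N[\bar X]$, then $P$ is a $\SOL$-polynomial
\emph{if and only if}
\begin{itemize}
\item[(G)] the degree of $P(G)$ and the binary lengths of its coefficients are
polynomially bounded in the size of $G$, and
\item[(S)] the support $\{G:P(G)\neq0\}$ is $\SOL$-definable.
\end{itemize}
For a polynomial which never vanishes, growth is thus the only obstruction. The
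theorem of \cite{GKM} follows over every commutative semiring, and so does its
extension to recurrences such as (\ref{eq:postnikov}). The criterion is sharp.
Condition (G) cannot be dropped, (S) can be dropped exactly if $\PH=\PSPACE$, and
the criterion fails over $\Z$ unless $\PSPACE=\PT^{\PP}$.

Theorem~\ref{th:converse} deals with Problem~1. We construct a multiplicative
polynomial $Q(G,X)$, given by a first order sum over one set of vertices, which
has no definition of the form (\ref{eq:linear}) unless $\PP\subseteq\PH$. This
remains true for non-linear recurrences with polynomially many terms. The
assumption is unavoidable: if $\PP\subseteq\PH$, then every $\SOL$-polynomial with
$P(\emptyset)=1$ has such a definition. Finally, Theorem~\ref{th:padding} shows
without any assumption that, up to padding with isolated vertices, the linear
recurrences define exactly the $\SOL$-polynomials.

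Several ideas come from complexity theory. Expanding a monotone computation into
parse trees is classical \cite{JS}, and Venkateswaran \cite{Venk} characterized
$\#\PT$ by uniform circuits of polynomial depth and polynomial formal degree. In
our setting the formal degree and the parse trees can be exponentially large. The
main step of the proof is to replace parse trees by objects whose size is bounded
in terms of the \emph{value} computed. Linear self-reducibility was combined with
an easy test for vanishing by Pagourtzis and Zachos \cite{PZ}. Logics with sums,
products and recursion are studied by Arenas, Mu\~noz and Riveros \cite{AMR}. That
gaps between input lengths obstruct self-reducibility is also a known idea, cf.\
\cite{HH}, and it underlies the construction of $Q$.

Sections~\ref{se:logic} and~\ref{se:solpol} contain the background on logic,
complexity and $\SOL$-polynomials. Section~\ref{se:rec} defines non-linear
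recurrences and gives examples. Section~\ref{se:main} proves the main theorem,
and Section~\ref{se:derive} gives its consequences and its limits.
Section~\ref{se:converse} treats the converse, and Section~\ref{se:conclu} lists
what remains open.

\section{Logic and complexity}\label{se:logic}

\subsection{Ordered graphs and translation schemes}

We follow \cite{GKM}. Graphs are finite and may be empty. They are represented
over $\tau_{graph(1)}$, with universe $V$ and the adjacency relation, or over
$\tau_{graph(2)}$, with universe $V\cup E$ and the incidence relation. Either
vocabulary may be fixed throughout. The \emph{size} $|G|$ is the cardinality of
the universe $A$.

\begin{definition}[Ordered graphs]
Fix $m\geq1$. An \emph{ordered graph} is a structure $\bG=\angl{G,O}$, where $O$
is a linear order of $A^m$. By $\VALORD$ we denote a $\SOL$-definable class of
ordered graphs in which every graph has an expansion. The class of all ordered
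graphs with $m=1$ is called $\ORD$.
\end{definition}

The first tuple of $O$ is the \emph{context}. It is definable, so we do not list
it in the structure. The restriction of $O$ to the tuples $(a,\ldots,a)$ orders
$A$. We number $A$ accordingly and identify $\bG$ with the bit string listing its
relations. Let $\ring$ be a commutative semiring. A function
$P:\VALORD\to\ring$ is a \emph{graph polynomial} if $P(\bG)$ depends only on $G$.

A \emph{translation scheme} $T$ consists of a $\SOL$-formula defining a subset of
the universe and $\SOL$-formulas defining the new relations on that subset. The
formulas may have further free variables, called parameters. We write
$T^\star[\bG,z]$ for the structure defined in $\bG$ under an assignment $z$ to the
parameters.

\subsection{Results from complexity theory}

The polynomial hierarchy $\PH$ is closed under Boolean operations and under
quantification over strings of polynomially bounded length. A function is
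\emph{$\PH$-computable} if it can be computed in polynomial time with an oracle
from $\PH$. For example, an expansion in $\VALORD$ of a given graph is
$\PH$-computable, by determining the bits of $O$ one after the other. The class
$\#\PH$ consists of the functions $x\mapsto|\{w:|w|\leq p(|x|),\ (x,w)\in L\}|$
with $L\in\PH$ and $p$ a polynomial. Recall that $\PT^{\PP}=\PT^{\#\PT}$.

\begin{theorem}[Fagin \cite{Fagin}, Stockmeyer \cite{Stockmeyer}]\label{th:FS}
An isomorphism-closed class of finite ordered structures is $\SOL$-definable if
and only if it is in $\PH$.
\end{theorem}

In particular, the maps $T^\star$ are $\PH$-computable.

\begin{theorem}[Toda \cite{Toda}, Toda and Watanabe \cite{TW}]\label{th:toda}
Every function in $\#\PH$ is computable in polynomial time with an oracle from
$\PP$. If $\PP\subseteq\PH$, then the polynomial hierarchy collapses.
\end{theorem}

\begin{theorem}[Greenhill \cite{Greenhill}, see also \cite{XZZ}]\label{th:cubic}
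Counting the independent sets of a $3$-regular graph is $\#\PT$-hard under
polynomial time Turing reductions.
\end{theorem}

\subsection{Strings as graphs}

For $w=w_1\ldots w_k\in\{0,1\}^*$, let $D(w)$ be the disjoint union, over
$i=1,\ldots,k$, of a path with $4i+w_i$ vertices and a path with $4i+3-w_i$
vertices. It has no isolated vertices. Its size depends only on $k$, is strictly
increasing in $k$, and is $O(k^2)$. In polynomial time one can decide whether a
graph is isomorphic to some $D(w)$ and recover $w$.

\section{$\SOL$-polynomials}\label{se:solpol}

\begin{definition}[$\SOL$-polynomials, \cite{GKM}]
\emph{Monomial expressions} over $\ring$ are built from constants $c\in\ring$ and
truth values $\tv(\varphi)\in\{0,1\}$ by finite products and by products
$\prod_{\bar a:\varphi}$ over tuples of elements. Here $\varphi$ is any
$\SOL$-formula. \emph{$\SOL$-polynomial expressions} are built from monomial
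expressions by finite sums, sums $\sum_{\bar a:\varphi}$ over tuples of elements,
and sums $\sum_{\bar W:\varphi}$ over tuples of relations. An expression without
sums of the last kind is \emph{short}. A function $P:\VALORD\to\ring$ is a
\emph{$\SOL$-polynomial over $\ring$} if some closed $\SOL$-polynomial expression
has the value $P(\bG)$ in every $\bG\in\VALORD$.
\end{definition}

Let $\bar X=(X_1,\ldots,X_r)$, where $r=0$ is allowed.

\begin{definition}[Presentation]
A \emph{presentation} of $P:\VALORD\to\N[\bar X]$ is a set $L\in\PH$ of triples
$(\bG,w,\bar e)$ with $\bG\in\VALORD$, $w\in\{0,1\}^*$ and $\bar e\in\N^r$, such
that $|w|$ and the $e_j$ are polynomially bounded in $|G|$ and
\[
P(\bG)=\sum_{(w,\bar e):\,(\bG,w,\bar e)\in L}X_1^{e_1}\cdots X_r^{e_r}.
\]
\end{definition}

The next lemma adapts the logical description of $\#\PT$ in \cite{SST}.

\begin{lemma}\label{le:presentation}
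A function with a presentation is a $\SOL$-polynomial over $\N[\bar X]$.
\end{lemma}

\begin{proof}
Choose $d$ such that $|w|,e_j<n^d$ for all triples in $L$ with $n=|G|\geq2$.
Order $A^d$ lexicographically. Represent $w$ by the relation $W_0\subseteq A^d$
with characteristic string $w10\ldots0$, and $e_j$ by the initial segment $W_j$
of length $e_j$. By Theorem~\ref{th:FS}, some $\SOL$-formula $\theta$ says that
$n\geq2$ and that $\angl{\bG,W_0,\ldots,W_r}$ represents a triple in $L$. Then
\[
\sum_{W_0,\ldots,W_r:\,\theta}\ \prod_{j=1}^r\ \prod_{\bar a:\,W_j(\bar a)}X_j
\]
has the value $P(\bG)$ for $n\geq2$ and the value $0$ otherwise. Add the term
$\tv(\bG\cong\bH)\cdot P(\bH)$ for each of the finitely many $\bH\in\VALORD$ of
size at most $1$.
\end{proof}

\section{Non-linear recurrence relations}\label{se:rec}

\subsection{Recursive expressions}

\begin{definition}[Recursive expressions]
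The following are \emph{recursive expressions} over $\ring$:
\begin{enumerate}
\item the constants $c\in\ring$;
\item the \emph{calls} $P(T)$, where $T$ is a translation scheme, possibly with
parameters;
\item $t_1+t_2$ and $t_1\cdot t_2$, for recursive expressions $t_1,t_2$;
\item $\sum_{\bar v:\varphi}t$ and $\prod_{\bar v:\varphi}t$, for a recursive
expression $t$, a $\SOL$-formula $\varphi$, and a possibly empty tuple $\bar v$
of individual and relation variables.
\end{enumerate}
An expression is \emph{short} if its sums and products bind only individual
variables.
\end{definition}

We assume that different sums and products bind different variables. A sum with
empty $\bar v$ is written $[\varphi]\,t$. Its value is that of $t$ if $\varphi$
holds, and $0$ otherwise. This provides guards and initial conditions. Since
$\tv(\varphi)=[\varphi]\,1$, every $\SOL$-polynomial expression is a recursive
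expression without calls.

\begin{definition}[States and recurrences]
Let $F$ be a closed recursive expression. A \emph{state} is a triple
$(\bG,t,z)$, where $\bG\in\VALORD$, $t$ is an occurrence of a subexpression of
$F$, and $z$ assigns values in $\bG$ to the variables bound by the sums and
products enclosing $t$, so that their conditions $\varphi$ hold. The equation
$P=F$ is a \emph{recurrence} along $\VALORD$ if, for every state $(\bG,P(T),z)$,
the structure $T^\star[\bG,z]$ lies in $\VALORD$ and has size less than $|G|$.
\end{definition}

The call is given the value $P(T^\star[\bG,z])$. By induction on the size, a
recurrence has exactly one \emph{solution} $P:\VALORD\to\ring$. We do not require
the solution to be independent of the order.

\subsection{Linear and splitting recurrences}

The \emph{linear definitions} of \cite{GKM} are the recurrences with
\[
F=[A=\emptyset]\,1+\sum_{i=1}^{\ell}\,[A\neq\emptyset\wedge\varphi_i]\,
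\bigl(\sigma_i\cdot P(T_i)\bigr).
\]
Here the $\sigma_i$ are short $\SOL$-polynomial expressions. The $T_i$ are
\emph{deconstruction schemes}: they delete at least one element of the context
and restrict the order. As in the examples of \cite{GKM}, they may produce the
empty graph. The definition is \emph{$\SOL$-feasible} if some $\varphi_i$ holds in
each non-empty $\bG\in\VALORD$ and the solution is a graph polynomial.

\begin{lemma}\label{le:scheme}
Let $g$ be a $\PH$-computable map which sends each non-empty $\bG\in\ORD$ to a
graph of smaller size. There is a deconstruction scheme $T$ along $\ORD$ such
that the graph underlying $T^\star[\bG]$ is isomorphic to $g(\bG)$.
\end{lemma}

\begin{proof}
Copy the output $g(\bG)$ onto the last $|g(\bG)|$ elements of $A$ and restrict the
order. This deletes the first element. The new universe and relation are
$\SOL$-definable by Theorem~\ref{th:FS}.
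\end{proof}

When $g$ is specified only under a guard, we let it be the empty graph elsewhere.

\begin{definition}[Splitting recurrences]
A recurrence is \emph{splitting} if the following hold.
\begin{enumerate}
\item $F$ is a finite sum of terms
\[
\sum_{\bar v:\varphi}\Bigl(\sigma\cdot\prod_{\bar a_1:\psi_1}P(T_1)\cdots
\prod_{\bar a_k:\psi_k}P(T_k)\Bigr),\qquad k\geq0,
\]
where $\sigma$ is a $\SOL$-polynomial expression and the $\bar a_j$ are tuples of
individual variables.
\item There is a $d\geq1$ such that, for every $\bG$, every term and every value
of $\bar v$ satisfying $\varphi$, the graphs $H_1,\ldots,H_s$ called, listed with
multiplicity, satisfy $|H_1|^d+\cdots+|H_s|^d\leq|G|^d$.
\end{enumerate}
\end{definition}

Every linear definition is both short and splitting.

\subsection{Examples}

\begin{example}
The recurrence (\ref{eq:postnikov}) is splitting with $d=1$. The components are
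indexed by their first vertices.
\end{example}

\begin{example}\label{ex:square}
Let $P(\emptyset)=X$ and $P(G)=P(G_{-v})^2$, where $v$ is the first vertex. The
solution $X^{2^{|V|}}$ never vanishes and has exponential degree on edgeless
graphs.
\end{example}

\begin{example}\label{ex:forest}
Over $\tau_{graph(2)}$, let $P(G)=P(G_{-e})\cdot P(G_{\dagger e})$ if $G$ is a
forest with first edge $e$, where $G_{\dagger e}$ results from deleting both ends
of $e$. Let $P(\emptyset)=X$, and $P(G)=1$ in all other cases. The solution is $X$
on forests with a perfect matching and $1$ elsewhere. The values are bounded,
although unfolding the recurrence on a forest gives one factor for every matching.
\end{example}

\section{Main result}\label{se:main}

For $f\in\N[\bar X]$ put $\|f\|=f(2,\ldots,2)$. This is a homomorphism to $\N$,
with $\|f\|=0$ only for $f=0$, and $\|f\|=1$ only for $f=1$. As $r$ is fixed,
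condition (G) below is equivalent to the one in the introduction.

\begin{theorem}\label{th:main}
Let $P:\VALORD\to\N[\bar X]$ be the solution of a recurrence $P=F$ over
$\N[\bar X]$. The following are equivalent.
\begin{enumerate}
\item $P$ is a $\SOL$-polynomial over $\N[\bar X]$.
\item $P$ satisfies both of the conditions
\begin{itemize}
\item[(G)] there is a $d$ with $\|P(\bG)\|\leq2^{(|G|+2)^d}$ for all
$\bG\in\VALORD$;
\item[(S)] the class $\{\bG\in\VALORD:P(\bG)\neq0\}$ is $\SOL$-definable.
\end{itemize}
\item $P$ has a presentation.
\end{enumerate}
\end{theorem}

The proof needs three lemmas about the unfolding of the recurrence.

\subsection{The evaluation tree}

Writing out each constant with $+$ and $\cdot$, we may assume that the constants
of $F$ are among $0,1,X_1,\ldots,X_r$. The \emph{successors} of a state
$(\bH,t,z)$ are as follows.
\begin{itemize}
\item If $t$ is a constant, there are none.
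\item If $t$ is $t_1+t_2$ or $t_1\cdot t_2$, they are $(\bH,t_1,z)$ and
$(\bH,t_2,z)$.
\item If $t$ is $\sum_{\bar v:\varphi}t'$ or $\prod_{\bar v:\varphi}t'$, they are
the states $(\bH,t',z')$ with $z'$ extending $z$.
\item If $t$ is $P(T)$, the only successor is $(T^\star[\bH,z],F,\emptyset)$.
\end{itemize}

\begin{definition}[Evaluation tree]
The nodes of $\Gamma(\bG)$ are the finite sequences of states which start with
$(\bG,F,\emptyset)$ and in which each further state is a successor of the previous
one. The children of a node are its extensions by one state. A node $u$ is a
\emph{constant}, \emph{sum} or \emph{product} node according to its last state,
calls being counted as sums. Its value $\val(u)$ is the value of the expression
in its last state.
\end{definition}

The value of a sum (product) node is the sum (product) of the values of its
children, and the root has the value $P(\bG)$. Every call decreases the size.
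Hence a branch has at most
\[
\lambda=c\,(|G|+1)
\]
nodes, where $c$ is the number of occurrences of subexpressions in $F$. We code
nodes injectively by strings of length polynomial in $|G|$. The relation ``$u$ is
a node of $\Gamma(\bG)$'' is in $\PH$.

We call $u$ a \emph{zero} node if $\val(u)=0$, a \emph{unit} node if $\val(u)=1$,
and \emph{heavy} otherwise. Thus $u$ is heavy exactly if $\|\val(u)\|\geq2$. All
children of a non-zero product node are non-zero. Consequently
\begin{equation}\label{eq:monotone}
\|\val(u)\|\geq\|\val(u')\|\qquad\text{for every child $u'$ of a non-zero node $u$.}
\end{equation}

\begin{lemma}\label{le:heavy}
If {\rm(S)} holds, the relations ``$u$ is a zero (unit, heavy) node of
$\Gamma(\bG)$'' are in $\PH$.
\end{lemma}

\begin{proof}
For each of the finitely many $t$, the states $(\bH,t,z)$ of non-zero value form
a set in $\PH$. This follows by induction on $t$. It is clear for constants. For
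calls it follows directly from (S) and Theorem~\ref{th:FS}. A sum is non-zero
exactly if some summand is, and a product exactly if all factors are, so each
step adds at most one quantifier. Hence zero nodes can be recognized in $\PH$.

Call a node a \emph{witness} if it is a constant node of value $X_j$ for some $j$,
or a sum node with at least two non-zero children. We claim that $u$ is heavy if
and only if a downward path of non-zero nodes, possibly of length $0$, leads from
$u$ to a witness.

Witnesses are heavy, so such a path makes $u$ heavy by (\ref{eq:monotone}).
Conversely, a heavy node which is not a witness is a product node, or a sum node
with exactly one non-zero child. In both cases it has a heavy child. As the tree
is finite, passing repeatedly to a heavy child leads to a witness.

A path has a description of polynomial length, so heavy nodes can be recognized
in $\PH$. The unit nodes are the remaining ones.
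\end{proof}

\subsection{Skeletons}

\begin{definition}[Skeleton]
Let $u$ be a non-zero node. A \emph{skeleton} at $u$ is a subtree $K$ of
$\Gamma(\bG)$ with root $u$, consisting of non-zero nodes, such that for all
$v\in K$:
\begin{enumerate}
\item if $v$ is a unit node, no child of $v$ is in $K$;
\item if $v$ is a heavy sum node, exactly one child of $v$ is in $K$;
\item if $v$ is a heavy product node, its children in $K$ are exactly its heavy
children.
\end{enumerate}
The \emph{weight} $\wt(K)$ is the product of the values of the constant nodes in
$K$. It is a monomial $X_1^{e_1}\cdots X_r^{e_r}$ with all $e_j\leq|K|$.
\end{definition}

\begin{lemma}\label{le:sum}
For every non-zero node $u$ we have $\val(u)=\sum_K\wt(K)$, where $K$ ranges over
the skeletons at $u$.
\end{lemma}

\begin{proof}
We use induction from the leaves upwards. If $u$ is a unit node or a constant
node, the only skeleton is $\{u\}$, and its weight is $\val(u)$. At a heavy sum
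node, a skeleton amounts to the choice of a non-zero child and of a skeleton at
that child. The zero children contribute nothing to $\val(u)$. At a heavy product
node, a skeleton amounts to an independent choice of a skeleton at each heavy
child, and the weights multiply. All other children have the value $1$, so the
claim follows by distributivity.
\end{proof}

\begin{lemma}\label{le:size}
Every skeleton $K$ at $u$ has at most $1+2\lambda\log_2\|\val(u)\|$ nodes.
\end{lemma}

\begin{proof}
If $u$ is a unit node then $K=\{u\}$. So let $u$ be heavy. A \emph{tip} of $K$ is
a heavy node of $K$ with no heavy child in $K$. Let $s(K)$ be the number of tips.
We show by induction that
\[
2^{s(K)}\leq\|\val(u)\|.
\]
If $u$ is a tip, then by (i) it is the only heavy node of $K$, so $s(K)=1$ and
the inequality holds. Otherwise the children $u_1,\ldots,u_k$ of $u$ in $K$ are
all heavy, and $s(K)=\sum_is(K_i)$, where $K_i$ is the part of $K$ rooted at
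$u_i$. Moreover $\prod_i\|\val(u_i)\|\leq\|\val(u)\|$. For a product node this is
an equality, and for a sum node it is (\ref{eq:monotone}), since $k=1$. The
induction hypothesis now gives the inequality.

Every heavy node of $K$ lies on a path from $u$ to a tip, so there are at most
$\lambda s(K)$ of them. Every unit node of $K$ is the only child in $K$ of a heavy
sum node. Hence $|K|\leq2\lambda s(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i)$\Rightarrow$(ii). Both conditions hold for all $\SOL$-polynomial expressions,
also with free variables, by induction. For (G), note that their products have
polynomially many factors, and their sums have at most $2^{p(|G|)}$ summands for
some polynomial $p$. For (S), replace sums by disjunctions or existential
quantifiers, and products by conjunctions or universal quantifiers.

(ii)$\Rightarrow$(iii). Let $L$ consist of the triples $(\bG,w,\bar e)$ such that
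$P(\bG)\neq0$ and $w$ is the lexicographically sorted list of the nodes of a
skeleton at the root of $\Gamma(\bG)$ of weight $X_1^{e_1}\cdots X_r^{e_r}$. Each
skeleton gives exactly one triple. By (G) and Lemma~\ref{le:size}, a skeleton has
at most $1+2\lambda(|G|+2)^d$ nodes. So $|w|$ and the $e_j$ are polynomially
bounded.

By Lemma~\ref{le:heavy}, the conditions defining a skeleton can be tested on $w$
in $\PH$. This includes the requirement that every heavy child of a listed heavy
product node be listed, which is a universal quantification over strings of
polynomial length. Hence $L\in\PH$. By Lemma~\ref{le:sum}, $L$ is a presentation
of $P$.

(iii)$\Rightarrow$(i) is Lemma~\ref{le:presentation}.
\end{proof}

The proof uses no property of graphs, so it applies to any finite relational
vocabulary. It also needs no bound on the length of the unfolded products, cf.\
Example~\ref{ex:forest}.

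\section{Consequences and limits of the main result}\label{se:derive}

\subsection{Arbitrary coefficients}

Consider an expression or a recurrence over $\ring$ with constants
$c_1,\ldots,c_r$, defining a function $P$. Its \emph{lift} is obtained by
replacing each $c_j$ by a new indeterminate $Y_j$. The lift defines a function
$\hat P$ with values in $\N[\bar Y]$, and $P=h\circ\hat P$ for the homomorphism
$h:\N[\bar Y]\to\ring$ with $h(Y_j)=c_j$. The function $\hat P$ may depend on the
order even if $P$ does not, which Theorem~\ref{th:main} permits.

\begin{corollary}\label{co:splitting}
Over any commutative semiring $\ring$, the solution of a splitting recurrence is
a $\SOL$-polynomial. For $\SOL$-feasible linear definitions this is
\cite[Theorem~5.1]{GKM}.
\end{corollary}

\begin{proof}
It suffices to verify (G) and (S) for $\hat P$, since $h$ can be applied to the
constants of an expression for $\hat P$. A \emph{derivation} for $\bG$ consists of
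a term of $F$, a value of its tuple $\bar v$ satisfying $\varphi$, and a derivation
for each of the resulting calls. Its weight is the product of the values of all
coefficients $\sigma$ met. By distributivity, $\hat P(\bG)$ is the sum of the
weights of the derivations.

Let $n=|G|$. A derivation has depth at most $n$. At each depth the $d$-th powers
of the sizes add up to at most $n^d$, so at most $n^d$ non-empty graphs occur
there. Each makes polynomially many calls, and the empty graph makes none. Hence
derivations have descriptions of polynomial length, and their number is at most
$2^{p(n)}$ for a polynomial $p$. The coefficients $\sigma$ satisfy (G) and (S), as
seen in the proof of (i)$\Rightarrow$(ii). Thus $\hat P$ satisfies (G). Moreover,
$\hat P(\bG)\neq0$ exactly if there is a derivation with all coefficients
non-zero. This condition is in $\PH$, which gives (S).
\end{proof}

\begin{corollary}\label{co:normal}
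A function $P:\VALORD\to\ring$ is a $\SOL$-polynomial if and only if
$P=h\circ\hat P$, where $\hat P$ has a presentation and $h:\N[\bar Y]\to\ring$ is
a homomorphism. In this case $P\circ g$ is a $\SOL$-polynomial for every
$\PH$-computable map $g:\VALORD'\to\VALORD$.
\end{corollary}

\begin{proof}
The lift of an expression for $P$ is a recurrence without calls, so
Theorem~\ref{th:main} gives it a presentation $L$. The other direction follows
from Lemma~\ref{le:presentation}. The triples $(\bG,w,\bar e)$ with
$(g(\bG),w,\bar e)\in L$ form a presentation of $\hat P\circ g$.
\end{proof}

In particular, whether a graph polynomial is a $\SOL$-polynomial does not depend
on the choice of $\VALORD$.

\subsection{Sharpness}

Example~\ref{ex:square} satisfies (S) but not (G). We now show that (S) and the
absence of negative constants are needed as well.

\begin{proposition}\label{pr:sharp}\
\begin{enumerate}
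\item Condition {\rm(G)} alone implies {\rm(i)} of Theorem~\ref{th:main} for all
recurrences if and only if $\PH=\PSPACE$.
\item Some graph polynomial with values in $\{1,2\}$ is the solution of a short
quadratic recurrence over $\Z$, but is not a $\SOL$-polynomial over $\Z$ unless
$\PSPACE=\PT^{\PP}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider pairs $(s,\Phi)$, where $s\in\{0,1\}$ and $\Phi$ is a closed prenex
quantified Boolean formula in which the constants $0,1$ may occur. Code them by
bit strings so that $s$ takes one bit and a constant takes no more room than a
variable. Let $D(s,\Phi)$ be the graph of this string. Put $B(G)=1$ if
$G\cong D(s,\Phi)$ for a formula $\Phi$ of truth value $s$, and $B(G)=0$
otherwise. The support of $B$ is $\PSPACE$-hard, since truth of quantified Boolean
formulas is \cite{Stockmeyer}.

Write $B(s,\Phi)$ for $B(D(s,\Phi))$. Let $b=1$ if $\Phi=\exists x\Psi$ and $b=0$
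if $\Phi=\forall x\Psi$, and let $\Psi_i$ result from substituting $i$ for $x$.
Then
\begin{align*}
B(b,\Phi)&=B(b,\Psi_0)+B(1-b,\Psi_0)\cdot B(b,\Psi_1),\\
B(1-b,\Phi)&=B(1-b,\Psi_0)\cdot B(1-b,\Psi_1).
\end{align*}
The graphs on the right are smaller and computable in polynomial time. On graphs
not covered by these equations, $B$ is computable in polynomial time, so it is the
truth value of a $\SOL$-formula. By Theorem~\ref{th:FS} and
Lemma~\ref{le:scheme}, $B$ is the solution of a short quadratic recurrence over
$\N$.

(i) If (G) suffices, then $B$ is a $\SOL$-polynomial over $\N$. Its support is
then in $\PH$, so $\PH=\PSPACE$. Conversely, the support of the solution of any
recurrence over $\N[\bar X]$ is in $\PSPACE$, by a depth-first traversal of
$\Gamma(\bG)$. So (S) is automatic if $\PH=\PSPACE$.

(ii) Replace each call $P(T)$ by $P(T)-1$ and add $1$ to the right hand side. This
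gives a recurrence over $\Z$ for $B+1$. Suppose that $B+1=h\circ\hat P$ as in
Corollary~\ref{co:normal}. Then $\hat P(\bG)$ has polynomially bounded degree, and
its coefficients are given by a function in $\#\PH$. By Theorem~\ref{th:toda}, $B$
is computable in polynomial time with an oracle from $\PP$.
\end{proof}

\section{From subset expansions to recurrence relations}\label{se:converse}

\subsection{The tower polynomial}

\begin{definition}[Tower]
A simple graph $C$ is a \emph{tower} of rank $k\geq1$ if its vertices can be
partitioned into sets $V_0,V_1,V_2,Z$ with $|V_0|=k$ such that:
\begin{enumerate}
\item every edge joins $Z$ to $V_0\cup V_1$, or $V_0$ to $V_1$, or $V_1$ to $V_2$,
or lies within $V_2$;
\item the vertices in $Z$ have degree $1$, and each vertex in $V_i$ has exactly
$2-i$ neighbours in $Z$;
\item for $i=0,1$, every subset of $V_i$ is the neighbourhood in $V_i$ of exactly
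one vertex of $V_{i+1}$;
\item the induced graph $C[V_2]$, called the \emph{top} of $C$, is $3$-regular.
\end{enumerate}
\end{definition}

The vertices outside $Z$ have degree at least $2$. So by (ii) the partition is
unique and first order definable. Put $M_k=2^{2^k}$. A tower of rank $k$ has
$3k+2^{k+1}+M_k$ vertices and
\[
2k+2^k+k2^{k-1}+2^{k-1}M_k+\tfrac32M_k
\]
edges. In either vocabulary its size $s_k$ therefore depends only on $k$, is
strictly increasing in $k$, and is polynomially bounded in $M_k$.

\begin{definition}[Tower polynomial]
We put
\[
Q(G,X)=\prod_{C}I(\mathrm{top}(C),X),
\]
where $C$ ranges over those components of $G$ which are towers.
\end{definition}

Clearly $Q$ is multiplicative over disjoint unions, and $Q(\emptyset)=1$.

\begin{lemma}\label{le:fo}
There is a first order formula $\theta(U)$, not mentioning the order, with
$Q(G,X)=\sum_{U\subseteq V:\,\theta(U)}X^{|U|}$.
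\end{lemma}

\begin{proof}
Condition (iii) is equivalent to the conjunction of three first order statements:
$V_{i+1}$ is non-empty; distinct vertices of $V_{i+1}$ have distinct
neighbourhoods in $V_i$; and for all $y\in V_{i+1}$ and $x\in V_i$ there is a
$y'\in V_{i+1}$ whose neighbourhood in $V_i$ differs from that of $y$ exactly in
$x$. Hence being a tower is a first order property.

In a tower, every vertex is within distance $3$ of the vertex of $V_2$ adjacent to
all of $V_1$. So the component of a vertex $x$ is a tower exactly if the ball of
radius $6$ around $x$ is closed under adjacency and induces a tower. Let
$\theta(U)$ say that $U$ is independent and that each of its vertices lies in the
top of such a component.
\end{proof}

\subsection{The converse}

A linear definition forces $P(\emptyset)=1$, so the converse of
\cite[Theorem~5.1]{GKM} can only be asked under this normalization.

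\begin{theorem}\label{th:converse}
Let $\ring$ be $\N[\bar X]$ or $\Z[\bar X]$, with $X$ among the indeterminates.
The following are equivalent.
\begin{enumerate}
\item $\PP\subseteq\PH$.
\item Every graph polynomial $P$ with $P(\emptyset)=1$ which is a
$\SOL$-polynomial over $\ring$ has a $\SOL$-feasible linear definition over
$\ring$.
\item The tower polynomial $Q$ is the solution of a short recurrence over $\ring$,
linear or not, along some class $\VALORD$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Write $P=h\circ\hat P$ as in Corollary~\ref{co:normal}. The
coefficient $\gamma(\bG,\bar e)$ of $Y_1^{e_1}\cdots Y_r^{e_r}$ in $\hat P(\bG)$ is
a function in $\#\PH$. By Theorem~\ref{th:toda} and (i) it is $\PH$-computable.
Choose $d$ such that, for $n=|G|\geq2$, all exponents in $\hat P(\bG)$ are less
than $n^d$ and all coefficients are less than $2^{n^d}$.

For $\bar a\in A^d$ let $\nu(\bar a)$ be the number of lexicographically smaller
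tuples. By Theorem~\ref{th:FS}, some $\SOL$-formula
$\theta(\bar a_0,\ldots,\bar a_r)$ says that $n\geq2$ and that
$2^{\nu(\bar a_0)}$ occurs in the binary expansion of
$\gamma(\bG,(\nu(\bar a_1),\ldots,\nu(\bar a_r)))$. With $c_0=2$ and $c_j=h(Y_j)$,
the short expression
\[
\sum_{\bar a_0,\ldots,\bar a_r:\,\theta}\ \prod_{j=0}^r\
\prod_{\bar b:\,\bar b<\bar a_j}c_j
\]
has the value $P(G)$ for $n\geq2$. Adding terms for $n\leq1$ as in
Lemma~\ref{le:presentation} gives a short expression $\sigma$ for $P$. Then
$P(\bG)=\sigma(\bG)\cdot P(\emptyset)$, with the scheme which deletes everything,
is a $\SOL$-feasible linear definition.

(ii)$\Rightarrow$(iii) follows from Lemma~\ref{le:fo}.

(iii)$\Rightarrow$(i). Setting all indeterminates to $1$ gives a short recurrence
$q=F$ over $\Z$ for $q(G)=Q(G,1)$. With an oracle from $\PH$ we compute $q(C)$, for
a tower $C$ of rank $k$, as follows.
\begin{itemize}
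\item Find an expansion $\bar C\in\VALORD$ and list the graphs $H$ called when
$F$ is evaluated in $\bar C$. As $F$ is short, their number is polynomial in $s_k$.
\item For each $H$, find the components which are towers, compute $q$ on them
recursively, and multiply the results. By the definition of $Q$ this gives
$q(H)$. Since $|H|<s_k$, there are fewer than $s_k$ such components, and
\emph{each has rank at most $k-1$}.
\item Evaluate $F$. We have $q(H)\leq2^{s_k}$, the nesting depth of $F$ is fixed,
and its sums and products have polynomially many arguments. So all intermediate
integers have length polynomial in $s_k$.
\end{itemize}
Only finitely many formulas are involved, so one oracle serves for all $k$. Let
$t_k$ be the maximal running time on towers of rank at most $k$, with $t_0=0$.
There is a constant $c$ with $1+t_k\leq M_k^c(1+t_{k-1})$. Therefore
\[
1+t_k\leq(M_1M_2\cdots M_k)^c\leq M_k^{2c},
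\]
which is polynomial in $|C|$.

Now let $J$ be a $3$-regular graph with $v\geq4$ vertices, and let $k$ be least
with $M_k\geq v+4$. Then $M_k=M_{k-1}^2<(v+4)^2$. The number $M_k-v$ is even and at
least $4$, so it equals $4a+6b$ with $a,b\in\N$. In polynomial time we construct a
tower $C$ whose top is the disjoint union of $J$, $a$ copies of $K_4$ and $b$
copies of $K_{3,3}$. Then
\[
q(C)=5^a\cdot15^b\cdot I(J,1).
\]
By Theorem~\ref{th:cubic}, every function in $\#\PT$ is $\PH$-computable. Hence
$\PP\subseteq\PH$.
\end{proof}

By Theorem~\ref{th:toda}, $Q$ is a polynomial of the kind requested in
\cite[Problem~1]{GKM}, unless the polynomial hierarchy collapses. (The invariance
under variable renaming required there holds for all $\SOL$-polynomials
\cite[Section~7]{GKM}.) If there is any example over $\ring$ with
$P(\emptyset)=1$, then $Q$ is one. An unconditional proof that such an example
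exists would show $\PP\not\subseteq\PH$, and in particular $\PT\neq\PSPACE$.

\subsection{The converse up to padding}

For $d\geq1$, let $G^{(d)}$ be obtained from $G$ by adding isolated vertices until
the size is $(|G|+2)^d$. This graph determines $G$ up to isomorphism.

\begin{theorem}\label{th:padding}
Let $\ring$ be any commutative semiring. A graph polynomial $P$ is a
$\SOL$-polynomial over $\ring$ if and only if there are $d\geq1$ and a graph
polynomial $P'$ with a $\SOL$-feasible linear definition over $\ring$ such that
$P(G)=P'(G^{(d)})$ for all $G$. The coefficients $\sigma_i$ can be chosen to be
constants.
\end{theorem}

\begin{proof}
Such a $P'$ is a $\SOL$-polynomial by Corollary~\ref{co:splitting}, and then so is
$P$ by Corollary~\ref{co:normal}.

Conversely, let $P=h\circ\hat P$ on $\ORD$, and let $L$ be a presentation of
$\hat P$. Choose a polynomial $p$ over $\N$ with $|w|+e_1+\cdots+e_r\leq p(n)$ for
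all triples in $L$, where $n=|G|$. We use the alphabet
$\Sigma=\{0,1,\#,Y_1,\ldots,Y_r\}$, with weights $c(0)=c(1)=c(\#)=1$ and
$c(Y_j)=h(Y_j)$, extended multiplicatively to words. Say that $\bG$ \emph{accepts}
a word if it has length $p(n)$ and the form
$wY_1^{e_1}\cdots Y_r^{e_r}\#\cdots\#$ with $(\bG,w,\bar e)\in L$. Then $P(G)$ is
the total weight of the words accepted by $\bG$.

For $u\in\Sigma^*$ with $|u|\leq p(n)$, let $\angl{\bG,u}$ be a bit string coding
the pair. Let $H(\bG,u)$ be $D(\angl{\bG,u})$ with isolated vertices added up to
the size $(n+2)^d-1-|u|$. Since $(n+2)^d-(n+1)^d\geq(n+2)^{d-1}$, we can fix $d$ so
large that this size always exceeds both $(n+1)^d$ and $|D(\angl{\bG,u})|$. Then
the size of $H(\bG,u)$ is not a $d$-th power. So $H(\bG,u)$ is neither empty nor a
padded graph $G_1^{(d)}$, and it determines $\bG$ and $u$. We may therefore define
a graph polynomial $P'$ by
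\[
P'(\emptyset)=1,\qquad P'(G^{(d)})=P(G),\qquad
P'(H(\bG,u))=\sum_{u':\,\bG\text{ accepts }uu'}c(u'),
\]
and $P'=0$ on all other graphs. With $\varepsilon$ the empty word, it satisfies
\begin{align*}
P'(G^{(d)})&=P'(H(\bG,\varepsilon)),\\
P'(H(\bG,u))&=\textstyle\sum_{a\in\Sigma}c(a)\cdot P'(H(\bG,ua))
&&\text{if }|u|<p(n),\\
P'(H(\bG,u))&=P'(\emptyset)&&\text{if $\bG$ accepts $u$},\\
P'(H)&=0\cdot P'(\emptyset)&&\text{for all other non-empty $H$}.
\end{align*}
In the first line, $\bG$ is obtained from the given ordered copy of $G^{(d)}$ by
removing its last $(n+2)^d-n$ isolated vertices. The equation holds for every
order, because $P$ is a graph polynomial.

The four cases can be distinguished in $\PH$, and the graphs on the right are
smaller and computable in polynomial time. By Theorem~\ref{th:FS} and
Lemma~\ref{le:scheme}, the equations form a linear definition along $\ORD$. The
cases cover all non-empty graphs and the solution is $P'$, so the definition is
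$\SOL$-feasible.
\end{proof}

\section{Conclusion and open problems}\label{se:conclu}

Over $\N[\bar X]$, Theorem~\ref{th:main} determines which recursive definitions
can be turned into subset expansion formulas. The answer depends only on the
growth and the support of the solution, and linearity is one way of controlling
both. In the other direction, the converse of the linear theorem is equivalent to
$\PP\subseteq\PH$, and it is true after padding.

The tower polynomial was designed for Theorem~\ref{th:converse}, whose proof
depends on the gaps between the sizes $s_k$.

\begin{oproblem}
Show, under a standard assumption, that some previously studied
$\SOL$-polynomial satisfies no short recurrence.
\end{oproblem}

The operations in Theorem~\ref{th:padding} are deconstruction schemes in the sense
of \cite{GKM}, but they are not local. So the theorem does not settle the question
of \cite{FM,Farr} on local reduction relations.

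\begin{oproblem}
For which $\SOL$-polynomials can the guards and schemes in
Theorem~\ref{th:padding} be chosen to be first order?
\end{oproblem}

Our expansions quantify over relations of high arity. Problem~4 of \cite{GKM},
which asks when a monadic recursive definition has a monadic expansion, is not
addressed here.

\end{document}
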